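# Anderson transition and exact spectral dimension in one-dimensional systems with independent spatial disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kronig–Penney chain of identical δ scatterers whose spacings are independent, with an arbitrary common law bounded away from zero. At positive energies we determine the spectral weight of small intervals at all scales, up to subpolynomial factors. This gives an exact formula for the Hausdorff dimension of the spectral measure, with no moment or regularity condition on the disorder. Besides the localized phase there are continuous phases of dimension zero, fractional dimension and dimension one, and there is never a mobility edge. In an explicit one-parameter family the chain passes from localization to spreading with the ballistic exponent at an exact critical disorder. At that point the conductance exponent has a size-independent distribution.

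## I. Introduction

Scaling theory [1] predicts that any disorder localizes a one-dimensional chain. Benhenni, Senouci, Bouamrane and Zekri [2] questioned this for the Kronig–Penney model with independent spacings, uniformly distributed over a width $W$. From numerical fits they reported an Anderson transition at $W_c=0.0035$, with a size-independent conductance distribution. That transition does not survive the infinite-size limit: Damanik, Fillman, Helman, Kesten and Sukhtaiev [3] proved localization for every bounded, nonconstant spacing law. It remains to find which independent spacings do produce a transition, and what lies beyond it.

The closest work is that of Cranston, Molchanov and Squartini [4], on a half-line of barriers separated by independent gaps with a bounded density. For Lévy tails they obtained pure point spectrum for almost every boundary condition. They also showed, by the mechanism of Simon and Stolz [5], that logarithmic tails can give singular continuous spectrum. (Their argument requires an infinite logarithmic moment.) Cook [6] studied a similar change of spectral type. Exact dimensions are known for barriers placed near a geometric sequence [7, 8], where the spacings are not identically distributed. Conductance statistics under broad disorder were studied in [9, 10].

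Here we go from the spectral type to the full local scaling of the spectral measure, on the whole line and for every spacing law, including discrete ones. To our knowledge the dimension was not known for any singular continuous example with identically distributed spacings.

Two standard tools fail in this generality. Spectral averaging needs a density. The localization proofs for singular laws [3, 11, 12] eliminate double resonances by a union bound over the eigenvalues of a box, but a box with $n$ scatterers may now be superexponentially long. We keep their large deviation strategy and replace the eigenvalue count by a decoupling inequality (Lemma 3).

## II. Model description

Consider
$$H=-\frac{d^2}{dx^2}+\beta\sum_{j\in\mathbb Z}\delta(x-x_j),\qquad x_0=0,\quad l_j=x_{j+1}-x_j ,$$
with real $\beta\ne0$. The spacings $l_j$ are independent copies of a nonconstant random variable $l\ge a>0$. Nothing else is assumed. Disorder averages are written $\langle\cdot\rangle$, and we consider energies $E=k^2>0$.

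For a real solution $u$ of $Hu=Eu$, the vector $(u,u'/k)$ has constant length $r_j(u)$ on gap $j$, the interval $(x_j,x_{j+1})$. It is carried from $x_j+0$ to $x_{j+1}+0$ by
$$A_j=\begin{pmatrix}1&0\\ \beta/k&1\end{pmatrix}\begin{pmatrix}\cos kl_j&\sin kl_j\\-\sin kl_j&\cos kl_j\end{pmatrix}.$$
Put $M_{p,j}=A_{j-1}\cdots A_p$. Write $M_j=M_{0,j}$ for $j\ge0$ and $M_j=M_{j,0}^{-1}$ for $j<0$. The Lyapunov exponent **per scatterer** is
$$\gamma=\gamma(E)=\lim_{n\to\infty} n^{-1}\langle\ln\|M_n\|\rangle .$$
Fix two points $l'\ne l''$ in the support of $l$, and let $X=\{k^2:k(l'-l'')\in\frac\pi2\mathbb Z\}$. This set is discrete, and $\gamma>0$ outside it (Lemma 1).

Let $\mu$ be the trace of the Weyl–Titchmarsh matrix measure at $0+$, and let $\Pi_B$ be the spectral projections of $H$. The eigenfunction expansion [13] gives, for $\mu$-almost every $E$, real solutions $u_1,u_2$ with $\sum_s(u_s(0)^2+u_s'(0+)^2)=1$ such that
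$$\|\Pi_Bf\|^2=\int_B\sum_s\Big|\int fu_s\,dx\Big|^2d\mu(E)\tag{1}$$
for compactly supported $f\in L^2$. We set $\rho_j^2=r_j(u_1)^2+r_j(u_2)^2$.

The $N_L$ scatterers in $(0,L]$ have transmission $\mathcal T=4/(\|M_{N_L}\|_{HS}^2+2)$ and Landauer conductance $g_L=2\mathcal T/(1-\mathcal T)$.

## III. Results and discussion

**Theorem 1.** Almost surely, for $\mu$-almost every $E\in(0,\infty)\setminus X$:

(a) As $|j|\to\infty$, $\ln\|M_j\|=\gamma|j|+o(j)$, and there is a real solution with $\ln r_j(u)=-\gamma|j|+o(j)$.

(b) As $\epsilon\to0$,
$$\mu([E-\epsilon,E+\epsilon])=\epsilon^{o(1)}\Big(\sum_{j\in\mathbb Z}\min(l_j,1/\epsilon)\,e^{-2\gamma|j|}\Big)^{-1}.\tag{2}$$

Thus the states always decay at the Lyapunov rate per scatterer, even when they are not normalizable. To evaluate (2), define
$$\Lambda(t)=-\ln P(\ln l\le t),\qquad J_\alpha(\tau)=\int_{\alpha\tau}^{\tau}\Lambda(t)\,dt,$$
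$$D(\gamma)=\inf\Big\{\alpha\in(0,1):\int^\infty e^{-J_\alpha(\tau)/\gamma}\,\frac{d\tau}{\tau}=\infty\Big\},\qquad\inf\emptyset=1.\tag{3}$$

**Theorem 2.** The following hold almost surely.

(a) For $\mu$-almost every $E\in(0,\infty)\setminus X$, the local Hausdorff dimension is
$$\liminf_{\epsilon\to0}\frac{\ln\mu([E-\epsilon,E+\epsilon])}{\ln\epsilon}=D(\gamma(E)).$$

(b) If $\langle\ln l\rangle<\infty$, the spectrum in $(0,\infty)$ is pure point. Otherwise it is purely singular continuous, and the corresponding $\limsup$ (the local packing dimension) is 1.

(c) Either $D\equiv0$, or $0<D<1$ everywhere, or $D\equiv1$. Hence no spacing law has a mobility edge at positive energy.

(d) If $tP(\ln l>t)/\ln\ln t\to\kappa\in[0,\infty]$, then $D(\gamma)=e^{-\gamma/\kappa}$.

For example, take $l_j=a\exp(\omega_j^{-W}-1)$ with $\omega_j$ uniform on $(0,1)$. The limit $W\to0$ is the periodic chain, and $P(\ln l>t)\sim t^{-1/W}$. There is a transition at $W_c=1$:

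| Disorder | Positive spectrum | Hausdorff dimension | $-\ln g_L/\ln L$ as $L\to\infty$ |
|---|---|---|---|
| $0<W<1$ | pure point | 0 | diverges |
| $W=1$ | singular continuous | 0 | exponential law, mean $2\gamma$ |
| $W>1$ | singular continuous | 1 | tends to 0 |

The last column is proved in Section III E. The fractional phase (d) lies between the last two rows.

### A. Four estimates

Fix a compact interval $I\subset(0,\infty)\setminus X$. Constants $c,C>0$ may depend on $I$. Choose $\Gamma\ge e$ such that, for $E,E'\in I$,
$$\|A_t\|\le\Gamma,\qquad\|M_{t,t+m}(E)-M_{t,t+m}(E')\|\le\Gamma^m|E-E'|\max_{t\le j<t+m}l_j .\tag{4}$$
In particular $\rho_{t\pm1}\le\Gamma\rho_t$.

**Lemma 1.** The function $\gamma$ is positive and continuous on $I$. For each $\eta>0$ there is $c>0$ such that, for all large $m$ and all $E\in I$,
$$P\big(|\ln\|M_m\|-\gamma m|>\eta m\big)\le e^{-cm}.$$
The same bound holds conditionally on any one spacing.

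*Proof.* We use Furstenberg's theorem [14] for bounded i.i.d. matrices in $SL(2,\mathbb R)$. If the group they generate is noncompact and preserves no finite set of lines, then $\gamma>0$ and $q^{-1}\langle\ln|M_qv|\rangle\to\gamma$ uniformly in unit vectors $v$.

Our group contains the rotation by $k(l'-l'')\notin\frac\pi2\mathbb Z$. An invariant inner product would therefore be Euclidean, but $A_j$ is not orthogonal. So the group is noncompact. A finite invariant set of lines would have at least three elements, which would make the group finite. The theorem therefore applies.

Fix $E_0$ and $q$ such that $q^{-1}\langle\ln|M_q(E_0)v|\rangle$ is within $\eta/4$ of $\gamma(E_0)$ for all $v$. By dominated convergence, it stays within $\eta/3$ of $\gamma(E_0)$ for $E$ near $E_0$.

Cut $M_m$ into groups of $q$ factors. The increments of $\ln|M_tv|$ over these groups are bounded, and their conditional means are within $\eta q/3$ of $\gamma(E_0)q$. Fixing one spacing affects this for one group only. Azuma's inequality, applied to two basis vectors, gives $|\ln\|M_m\|-\gamma(E_0)m|\le\eta m/2$ except with exponentially small probability. Hence $|\gamma(E)-\gamma(E_0)|\le\eta/2$, and compactness of $I$ finishes the proof. ∎

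**Lemma 2.** For $E\in I$, $\epsilon>0$ and all $j$,
$$\int_{I\cap[E-\epsilon,E+\epsilon]}\rho_j^2\,d\mu\le C(\epsilon+1/l_j).$$

*Proof.* By covering, it suffices to take $\epsilon=c/l_j$ with $c$ small. Let $f_1,f_2$ be $\cos k(x-x_j)$ and $\sin k(x-x_j)$ restricted to gap $j$. Their Gram matrix has eigenvalues comparable to $l_j$. Moving the energy by $\epsilon$, with the vector at $x_j+0$ fixed, changes a solution on this gap by at most $C\epsilon l_jr_j$. So every solution with energy in the window satisfies
$$\Big|\int f_1u\Big|+\Big|\int f_2u\Big|\ge c'l_jr_j(u).$$
Now apply (1), using $\|f_1\|^2+\|f_2\|^2=l_j$. ∎

In particular $\int_I\rho_j^2\,d\mu\le C$. Summing with weights $(1+|j|)^{-2}$ gives Shnol's bound in the scatterer index:
$$\rho_j\le C_E(1+|j|)\quad\text{for }\mu\text{-almost every }E\in I.\tag{5}$$

**Lemma 3 (decoupling).** For each $p\ge1$ there is a function $h_p\ge0$ on the upper half-plane, depending only on $(l_t)_{t<p}$, with $\int h_p(E+i\epsilon)\,dE\le C$ for all $\epsilon>0$ and the following property. If $E\in I$, $\epsilon\le1$ and $B\subset I\cap[E-\epsilon,E+\epsilon]$ is Borel, then
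$$\mu(B)\le C\,h_p(E+i\epsilon)\Big(\epsilon+\int_B\rho_p^2\,d\mu\Big).$$

*Proof.* Let $f_1=1$ and $f_2=x$ on a short interval $(0,a')\subset(0,a)$, and let both vanish elsewhere. For small $a'$, the two integrals $\int f_1u$ and $\int f_2u$ control $(u(0),u'(0+))$ uniformly on $I$. Hence (1) gives $\mu(B)\le C(\|\Pi_Bf_1\|^2+\|\Pi_Bf_2\|^2)$.

Let $H_p$ be $H$ with all scatterers to the right of $x_p$ deleted. For $f=f_1$ or $f_2$ and $z=E+i\epsilon$, put
$$\varphi=(H_p-z)^{-1}f,\qquad h=\operatorname{Im}(f,\varphi)=\epsilon\|\varphi\|^2 .$$
The spectral theorem gives $\int h\,dE=\pi\|f\|^2$. For $x>x_p$ we have $\varphi(x)=\varphi(x_p)e^{i\sqrt z(x-x_p)}$, and integrating this tail gives $h\ge|\varphi(x_p)|^2\operatorname{Re}\sqrt z$.

Take a smooth cutoff $0\le\zeta\le1$, equal to 1 up to $x_p+a/4$ and to 0 beyond $x_p+a/2$. Then $\zeta\varphi$ is in the domain of $H$, and
$$f=(H-z)\zeta\varphi+\xi,\qquad \xi=\zeta''\varphi+2\zeta'\varphi'.$$
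The function $\xi$ is supported in $(x_p,x_p+a)$ and satisfies $\|\xi\|^2\le Ch$. Therefore
$$\|\Pi_B(H-z)\zeta\varphi\|^2\le2\epsilon^2\|\varphi\|^2=2\epsilon h,\qquad\|\Pi_B\xi\|^2\le Ch\int_B\rho_p^2\,d\mu,$$
the second by (1) and Cauchy–Schwarz. Let $h_p$ be the sum of the two functions $h$. ∎

The next lemma turns a probability bound at fixed energy into a bound on the random spectral measure.

**Lemma 4.** Let $1\le p\le j$, $\lambda>0$ and $\epsilon=\Gamma^{-2m}/l_j$, with $m$ large. Let $\mathcal F(E)$ be events depending only on $(l_t)_{t\ge p}$, with $P(\mathcal F(E)\mid l_j)\le\delta$ for all $E\in I$. Suppose that every $E$ in a random set $B\subset I$ satisfies:

- $\rho_p(E)\le\lambda\rho_j(E)$;
- $\mathcal F(E')$ occurs for all $E'\in I$ with $|E'-E|\le\epsilon$.

Then $\langle\mu(B)\rangle\le C\delta(1+\lambda^2\Gamma^{2m})$.

*Proof.* Lemmas 2 and 3 give
$$\mu(B)\le\frac1\epsilon\int_I\mu(B\cap[E'-\epsilon,E'+\epsilon])\,dE'\le C(1+\lambda^2\Gamma^{2m})\int_I1_{\mathcal F(E')}\,h_p(E'+i\epsilon)\,dE'.$$
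Given $l_j$, the two factors in the last integrand are independent. Average first over $(l_t)_{t\ge p}$ with $l_j$ fixed, then integrate $h_p$. ∎

### B. Decay per scatterer: proof of Theorem 1(a)

Fix $0<\eta<\frac1{20}\min(1,\min_I\gamma)$. The *block* of a site $b$ consists of the gaps $b-m\le t<b+m$. Call $b$ *$(m,\eta)$-good* at $E$ if
$$\|M_{b-m,b}\|,\ \|M_{b,b+m}\|\le e^{(\gamma+\eta)m},\qquad\|M_{b-m,b+m}\|\ge e^{2(\gamma-\eta)m}.$$
For large $m$ we have three facts.

**(G1)** A site fails to be $(m,\eta)$-good with probability at most $e^{-cm}$, also conditionally on one spacing. This is Lemma 1.

**(G2)** Suppose $b$ is $(m,\eta)$-good at $E'$ and $|E-E'|\le\Gamma^{-2m}/l_*$, where $l_*$ bounds the spacings in its block. Then $b$ is $(m,2\eta)$-good at $E$. Indeed, by (4) each matrix changes by at most 1, and $\gamma$ is uniformly continuous.

**(G3)** If $b$ is $(m,2\eta)$-good, then $\rho_{b-m}+\rho_{b+m}\ge e^{(\gamma-6\eta)m}\rho_b$.

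To prove (G3), let $A,A'\in SL(2,\mathbb R)$ and let $v$ be a unit vector. Inserting $1=vv^T+v^\perp v^{\perp T}$ between the factors gives
$$\|AA'\|\le|Av|\,\|A'\|+\|A\|\,|A'^{-1}v|.$$
This proves (G3) for each solution. Minkowski's inequality then gives it for $\rho$.

For large $n$, set $m=\lfloor n^{1/4}\rfloor$ and $m'=\lfloor n^{1/2}\rfloor$.

**Step 1: the amplitude cannot recover.** We claim that almost surely, for $\mu$-almost every $E\in I$ and all large $n$,
$$\rho_t\le\Gamma^{2m}\rho_p\qquad(1\le p\le t\le n).\tag{6}$$

Let $B_n$ be the set of $E\in I$ for which there are $p\ge1$ and $b\in[p+m,n^2]$ such that $\rho_b>\Gamma^{2m}\rho_p$ and $b$ is not $(m,2\eta)$-good.

For such an $E$, let $j$ be a longest gap in the block of $b$. Then $\rho_p\le\Gamma^{-m}\rho_j$. By (G2), $b$ is not $(m,\eta)$-good at any $E'\in I$ within $\Gamma^{-2m}/l_j$ of $E$. Apply Lemma 4 with $\lambda=\Gamma^{-m}$ and $\delta=e^{-cm}$, and sum over $p,b,j$:
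$$\langle\mu(B_n)\rangle\le Cn^5e^{-cm}.$$
This is summable in $n$. So almost surely, $\mu$-almost every $E$ lies in only finitely many $B_n$.

Suppose that $E\notin B_n$ and that (6) fails for some $p,t$. Any site $b\in[p,n^2]$ with $\rho_b>\Gamma^{2m}\rho_p$ lies beyond $p+2m$, and is therefore $(m,2\eta)$-good. By (G3), one of the sites $b\pm m$ has amplitude at least $\Gamma^2\rho_b$ when $n$ is large. Starting from $t$, repeat this move $n$ times. We reach a site at most $n+nm\le n^2$ with amplitude at least $\Gamma^{2n}\rho_t\ge\Gamma^n\rho_0$. For large $n$ this contradicts (5).

**Step 2: most sites are good.** Call gap $t\ge1$ a *record* if it is strictly longer than all gaps $1,\dots,t-1$. This has probability at most $1/t$. Hence the sum of $t^{-1/8}$ over records is almost surely finite, and there are $O(n^{1/8})$ records up to $n$.

Consider the sites $m',2m',\ldots$ up to $n-m'$, with blocks of half-length $m'$. Divide them into groups of $m$ consecutive sites. Discard the first group, an incomplete last group, and every group whose blocks contain a record. This removes $O(n^{1/8})$ of about $n^{1/4}$ groups. Each remaining group has a gap $p\ge1$ to the left of its blocks that is at least as long as every gap in them.

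For a given group, let $\mathcal F(E)$ be the event that at least $\eta m$ of its sites are not $(m',\eta)$-good at $E$. Alternate sites have disjoint blocks, so (G1) gives
$$P(\mathcal F(E)\mid l_p)\le2^me^{-c\eta mm'/2}.$$
Use (G2) and Lemma 4 with $j=p$, $\lambda=1$ and $m'$ in place of $m$, and sum over $p$ and the groups. The energies at which some retained group has at least $\eta m$ sites that are not $(m',2\eta)$-good then have mean $\mu$-measure at most
$$Cn^2\,\Gamma^{2m'}2^me^{-c\eta mm'/2}.$$
This is again summable. So almost surely, for $\mu$-almost every $E$ and all large $n$, all but a fraction $2\eta$ of our sites are $(m',2\eta)$-good.

**Step 3: the rate.** At such a good site, (6) gives $\rho_{b+m'}\le\Gamma^{2m}\rho_b$. Since $m=o(m')$, (G3) forces
$$\rho_b\le e^{-(\gamma-7\eta)m'}\rho_{b-m'}.$$
Also $\|M_{b-m',b}\|\le e^{(\gamma+2\eta)m'}$. Every other stretch of $m'$ gaps costs at most a factor $\Gamma^{m'}$ in either estimate. Thus
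$$\limsup n^{-1}\ln\rho_n\le-\gamma+C\eta,\qquad\limsup n^{-1}\ln\|M_n\|\le\gamma+C\eta,$$
with $C$ independent of $\eta$.

Let $\eta\to0$ along a sequence, and let $u$ be a nonzero member of $\{u_1,u_2\}$. The inequalities $r_0(u)/\|M_n\|\le r_n(u)\le\rho_n$ give both limits as $n\to+\infty$. The argument for $n\to-\infty$ is the mirror image. Countably many intervals $I$ cover $(0,\infty)\setminus X$. ∎

### C. Local scaling: proof of Theorem 1(b)

This part is deterministic. Fix $E$ as in (a), put $\tau=\ln(1/\epsilon)$, and write $Y\doteq Y'$ when $\ln(Y/Y')=o(\tau)$. Define
$$s(\tau)=\max_{j\in\mathbb Z}\big[\min(\ln l_j,\tau)-2\gamma|j|\big].\tag{7}$$
This function is nondecreasing and 1-Lipschitz. The sum in (2) is $\doteq e^{s(\tau)}$, because the terms with $|j|>\tau/\gamma$ contribute $O(1)$.

Normalize $u$ by $u(0)^2+u'(0+)^2=1$. Let $w$ be the solution with $(w,w')=(-u',u)$ at $0+$. The Wronskian of $w$ with any real solution $y=u+tw$ is constant and equal to $\pm1$, so $r_j(y)r_j(w)\ge1/k$. Together with (a), this gives
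$$r_j(w)=e^{\gamma|j|+o(j)},\qquad r_j(u+tw)\ge e^{-\gamma|j|+o(j)}\ \text{ uniformly in }t\in\mathbb R.\tag{8}$$

Let $\psi_\pm$ be the solutions at $z=E+i\epsilon$ that are square integrable at $\pm\infty$ and have the data of $u\pm q_\pm w$ at $0+$. Weyl theory gives $\operatorname{Im}q_\pm=\epsilon\|\psi_\pm\|^2_{L^2(\mathbb R_\pm)}$ and
$$F(z):=\frac{q_+q_--1}{q_++q_-},\qquad\operatorname{Im}F(z)=\int\frac{\epsilon\,d\mu(t)}{(t-E)^2+\epsilon^2}.$$
Here $F$ is the trace of the Weyl matrix, which is unchanged by rotating the initial data.

Following Jitomirskaya and Last [15], choose $L$ with $2\epsilon\|u\|_L\|w\|_L=1$, where $\|\cdot\|_L$ is the norm in $L^2(0,L)$. Variation of constants gives
$$\|u+q_+w\|_L\le(1+2\epsilon\|u\|_L\|w\|_L)\|\psi_+\|_L\le2\sqrt{\operatorname{Im}q_+/\epsilon}.$$
With $\theta=|q_+|\|w\|_L/\|u\|_L$, this implies $\theta-1\le2\sqrt{2\theta}$, so $\theta<10$. Therefore
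$$\tfrac\epsilon4\|u+(\operatorname{Re}q_+)w\|_L^2\le\operatorname{Im}q_+\le|q_+|\le10\frac{\|u\|_L}{\|w\|_L}=20\epsilon\|u\|_L^2.\tag{9}$$

Let $\ell_j$ be the length of the part of gap $j$ inside $(0,L)$, and let $n$ be the last gap met. For real solutions, $\|y\|_L^2$ is comparable to $\sum_j\ell_jr_j(y)^2$, since a short last piece is controlled by the preceding gap. The growth of $w$ implies $n=O(\tau)$. Set
$$U=\sum_j\ell_je^{-2\gamma j},\qquad V=\sum_j\ell_je^{2\gamma j}.$$
By (8) and (9),
$$\operatorname{Im}q_+\doteq|q_+|\doteq\epsilon U,\qquad UV\doteq e^{2\tau}.$$

Let $s_+$ be the maximum in (7) over $j\ge0$. We show that $U\doteq e^{s_+}$.

- Since $\ell_j^2\le UV$, we have $\ln\ell_j\le\min(\ln l_j,\tau)+o(\tau)$. Hence $\ln U\le s_++o(\tau)$.
- Since $V\le e^{4\gamma n}U$, we have $\ln U\ge\tau-2\gamma n-o(\tau)$. This dominates the terms $j\ge n$ of $s_+$. The gaps $j<n$ occur in $U$ with their full length.

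The same argument applies on the left, so $|q_++q_-|\doteq\operatorname{Im}(q_++q_-)\doteq e^{s(\tau)-\tau}$.

Since $r_j(u)/r_j(w)\to0$ and $\|w\|_L\to\infty$, (9) shows that $q_\pm\to0$. Also $q_+q_-/(q_++q_-)$ has positive imaginary part, so
$$\frac{\operatorname{Im}(q_++q_-)}{|q_++q_-|^2}\le\operatorname{Im}F\le|F|=\frac{1+o(1)}{|q_++q_-|}.$$
We conclude that
$$\epsilon\operatorname{Im}F(E+i\epsilon)\doteq e^{-s(\tau)},\qquad|F(E+i\epsilon)|\to\infty.\tag{10}$$

The upper bound in (2) follows from $\mu([E-\epsilon,E+\epsilon])\le2\epsilon\operatorname{Im}F$. For the lower bound, take $\epsilon'=\epsilon^{1+\delta}$ and split the Poisson integral:
$$\epsilon'\operatorname{Im}F(E+i\epsilon')\le\mu([E-\epsilon,E+\epsilon])+2\epsilon^{2\delta}\,\epsilon\operatorname{Im}F(E+i\epsilon).$$
By (10) and the Lipschitz property, the left side is at least $e^{-s(\tau)-\delta\tau-o(\tau)}$. The last term is $\doteq e^{-s(\tau)-2\delta\tau}$, which is negligible in comparison. Let $\delta\to0$. ∎

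### D. The phase diagram: proof of Theorem 2

**(a)** We must show that $\liminf s(\tau)/\tau=D(\gamma)$. The criterion is analogous to the classical test for the minimal growth of maxima [16].

First fix $\gamma$. The event $G(\tau,\alpha)=\{s(\tau)\le\alpha\tau\}$ says that $\ln l_j\le\alpha\tau+2\gamma|j|$ whenever $|j|<(1-\alpha)\tau/2\gamma$. Since $\Lambda$ decreases to zero, comparing the sum over $j$ with an integral gives
$$P(G(\tau,\alpha))=e^{-J_\alpha(\tau)/\gamma+o(1)}.\tag{11}$$

*Suppose the integral in (3) converges at $\alpha$.* Then the set $\{\tau\ge1:s(\tau)\le\alpha\tau\}$ almost surely has finite measure for $d\tau/\tau$. If $s(\tau)\le\alpha'\tau$ with $\alpha'<\alpha$, monotonicity puts the whole interval $[\alpha'\tau/\alpha,\tau]$ in this set. That cannot happen for arbitrarily large $\tau$. Hence $\liminf s(\tau)/\tau\ge\alpha$.

*Suppose it diverges at $\alpha$.* Fix $\alpha'\in(\alpha,1)$ and put
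$$G_\tau=G(\tau,\alpha'),\quad\theta(\tau)=\tau\Lambda(\alpha'\tau),\quad\delta=\frac{\alpha'-\alpha}\gamma,\quad Z=\int_{\tau_1}^{\tau_2}e^{-\delta\theta(\tau)}1_{G_\tau}\frac{d\tau}\tau ,$$
with $\tau_1$ large. Since $J_\alpha\ge J_{\alpha'}+(\alpha'-\alpha)\theta$, equation (11) gives $\langle Z\rangle\to\infty$ as $\tau_2\to\infty$.

For $\sigma<\tau$, the event $G_\sigma$ involves at most $C\sigma$ spacings. Dropping the constraints of $G_\tau$ on those spacings gives
$$P(G_\sigma\cap G_\tau)\le P(G_\sigma)P(G_\tau)\,e^{C\sigma\theta(\tau)/\tau}.$$
Pairs with $\sigma\theta(\tau)\le\tau$ therefore contribute at most $e^C\langle Z\rangle^2$ to $\langle Z^2\rangle$.

For the other pairs, use $P(G_\sigma\cap G_\tau)\le P(G_\tau)$ and $\theta(\sigma)\ge\sigma\theta(\tau)/\tau$. They contribute at most
$$2\langle Z\rangle\int_1^\infty e^{-\delta t}\,\frac{dt}t .$$
Thus $P(Z>0)\ge\langle Z\rangle^2/\langle Z^2\rangle\ge e^{-C}/2$ for large $\tau_2$, with $C$ independent of $\tau_1$. So $\liminf s(\tau)/\tau\le\alpha'$ with positive probability. Changing finitely many spacings changes $s$ by a bounded amount, so the zero–one law makes this probability 1.

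Finally, only $|j|\le(\tau-\ln a)/2\gamma$ matter in (7). Hence the $\liminf$ is locally Lipschitz in $\gamma$, with deterministic constants. It follows that $D$ is continuous and that the identity holds almost surely for all $\gamma>0$ at once. We may therefore substitute $\gamma(E)$ in Theorem 1(b).

**(b)** Given Theorem 1, this is the argument of [4, 5]. If $\langle\ln l\rangle<\infty$, Borel–Cantelli gives $\ln l_j=o(j)$. The solution in Theorem 1(a) is then square integrable. So $\mu|_{(0,\infty)}$ is carried by the eigenvalues and $X$, a countable set.

Otherwise $\limsup_{j\to\infty}(\ln l_j)/j=\infty$. Every nonzero solution has $r_j\ge cC^{-|j|}$, so there are no positive eigenvalues, and in particular $\mu(X)=0$. By (10), $\mu|_{(0,\infty)}$ is carried by the set where $|F(E+i\epsilon)|\to\infty$, which has Lebesgue measure zero. Taking $\tau=\ln l_j$ along a subsequence with $(\ln l_j)/j\to\infty$ gives $\limsup s(\tau)/\tau=1$.

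**(c)** The function $D$ is nonincreasing. For an integer $q\ge1$ we have $J_{\alpha^q}(\tau)=\sum_{t=0}^{q-1}J_\alpha(\alpha^t\tau)$, so
$$e^{-J_{\alpha^q}(\tau)/\gamma}\le\sum_{t=0}^{q-1}e^{-qJ_\alpha(\alpha^t\tau)/\gamma}.$$
Divergence for $(\alpha^q,\gamma)$ thus implies divergence for $(\alpha,\gamma/q)$. Hence
$$D(\gamma)\le D(\gamma/q)\le D(\gamma)^{1/q},$$
which proves the trichotomy.

**(d)** Here $J_\alpha(\tau)/\ln\ln\tau\to\kappa\ln(1/\alpha)$. The integral in (3) diverges if $\kappa\ln(1/\alpha)<\gamma$ and converges if $\kappa\ln(1/\alpha)>\gamma$. ∎

### E. The critical point and the delocalized side

**Corollary 1.** Suppose $tP(\ln l>t)\to c_0\in[0,\infty]$, and fix a positive $E\notin X$. For $y>0$ and $0<\alpha<1$,
$$P\Big(\frac{-\ln g_L}{\ln L}>y\Big)\to e^{-c_0y/2\gamma},\qquad P\Big(\frac{s(\tau)}\tau\le\alpha\Big)\to\alpha^{c_0/\gamma}.$$

*Proof.* The second limit is (11). For the first, Lemma 1 gives $\ln g_L/N_L\to-2\gamma$ almost surely. As in Darling's theorem [17], the longest gap controls the length:
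$$P(l\le L/n)^n\le P(N_L\ge n)\le P(l\le L)^n.$$
For $n=\lceil y\ln L/2\gamma\rceil$, both bounds tend to $e^{-c_0y/2\gamma}$. ∎

In the example, $c_0=0,1,\infty$ for $W<1$, $W=1$, $W>1$ respectively. At $W_c$, neither the conductance exponent nor the scaling exponent of (2) is self-averaging. Both have size-independent limit distributions.

**Corollary 2.** Almost surely, for every $\psi$ in the range of $\Pi_I$ and every $0<\alpha<\min_ID(\gamma(E))$,
$$\frac1T\int_0^T\|1_{|x|\le T^\alpha}\,e^{-itH}\psi\|^2\,dt\to0 .$$

*Proof.* We use the Guarneri–Combes–Last bound [18]. If $\psi_1$ has a uniformly $\alpha'$-Hölder spectral measure and $A$ is Hilbert–Schmidt, then the average of $\|Ae^{-itH}\psi_1\|^2$ over $[0,T]$ is at most $C_{\psi_1}\|A\|_{HS}^2T^{-\alpha'}$.

Take $\alpha<\alpha'<\min_ID$. By Theorem 2(a) and the Rogers–Taylor decomposition [18], $\psi$ is a norm limit of such vectors in the range of $\Pi_I$. By (1) and Lemma 2, $\|1_{|x|\le T^\alpha}\Pi_I\|_{HS}^2\le CT^\alpha$. The claim follows. ∎

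For $W>1$ in the example, every such wave packet therefore spreads faster than $T^\alpha$ for all $\alpha<1$.

## IV. Conclusion

Independent spatial disorder can produce a localization–delocalization transition in one dimension, although not for the uniform law of [2]. Equations (2) and (3) give the local scaling and the Hausdorff dimension at positive energies for every spacing law bounded away from zero. The tail of the law alone selects the phase. Energy and scattering strength enter the dimension only through $\gamma(E)$.

The delocalized side is not a metal. Its spectrum is singular, its scatterers have zero density, and its conductance tends to zero, more slowly than any power when $W>1$. Corollary 2 gives only a lower bound on spreading in the fractional phase, where the exact transport exponents remain to be determined.

## References

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42** (1979) 673.

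[2] R. Benhenni, K. Senouci, R. Bouamrane and N. Zekri, *Anderson transition in one-dimensional systems with spatial disorder*, arXiv preprint (June 2009).

[3] D. Damanik, J. Fillman, M. Helman, J. Kesten and S. Sukhtaiev, *Random Hamiltonians with arbitrary point interactions*, arXiv:1907.09530.

[4] M. Cranston, S. Molchanov and N. Squartini, *Heavy tails and one-dimensional localization*, arXiv:1511.01394.

[5] B. Simon and G. Stolz, Proc. Amer. Math. Soc. **124** (1996) 2073.

[6] T. A. Cook, *On the spectral theory of 1-D Schrödinger operator with sparse random potential*, PhD thesis, UNC Charlotte (2019).

[7] A. Zlatoš, *Sparse potentials with fractional Hausdorff dimension*, arXiv:math-ph/0210054.

[8] S. L. Carvalho, D. H. U. Marchetti and W. F. Wreszinski, arXiv:1006.2849.

[9] F. Falceto and V. A. Gopar, arXiv:1011.3791.

[10] D. Boosé and J. M. Luck, arXiv:0708.0761.

[11] V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom, F. Wang and Z. Zhang, arXiv:1706.06135.

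[12] S. Jitomirskaya and X. Zhu, arXiv:1803.10697.

[13] J. Eckhardt and G. Teschl, *Sturm–Liouville operators with measure-valued coefficients*, arXiv:1105.3755.

[14] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985), Part A, Chapters II and III.

[15] S. Jitomirskaya and Y. Last, Acta Math. **183** (1999) 171.

[16] M. J. Klass, Ann. Probab. **12** (1984) 380.

[17] D. A. Darling, Trans. Amer. Math. Soc. **73** (1952) 95.

[18] Y. Last, J. Funct. Anal. **142** (1996) 406.
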